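\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unit Interval Positroids from Sums of Rows]{Unit Interval Positroids \\ from Sums of Consecutive Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavez and Gotti proved that the decorated permutations of the positroids induced by $n$-element unit interval orders are the $2n$-cycles obtained by reading labeled Dyck paths. We give a short proof of their theorem. When consecutive rows of the representing matrix are added, the supports of the sums are consecutive pieces of the labeled path. These supports, together with a count of excedances, determine the decorated permutation.
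\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite family of intervals of length one becomes a poset, called a \emph{unit interval order}, when each interval is declared smaller than those lying entirely to its right. Luce \cite{Luce} used these posets to model preferences, and Wine and Freund \cite{WF} found that they are counted by the Catalan numbers. Skandera and Reed \cite{SR} showed that, under a suitable labeling, the antiadjacency matrix of a unit interval order has its zeros and ones on opposite sides of a Dyck path. Such a \emph{Dyck matrix} has no negative minors, so a construction of Postnikov \cite{Pos} turns it into a positroid.

Chavez and Gotti \cite{CG} named the resulting matroids \emph{unit interval positroids} and characterized them as follows (see Section~\ref{sec:background} for definitions). Throughout, we call the integers $1,\dots,n$ \emph{small} and the integers $n+1,\dots,2n$ \emph{large}.

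\begin{maintheorem*}[Chavez--Gotti]
The decorated permutations of the unit interval positroids on $[2n]$ are exactly the $2n$-cycles $(1 \ j_1 \ \dots \ j_{2n-1})$ such that
\begin{enumerate}
\item the small entries of $(1,j_1,\dots,j_{2n-1})$ increase and its large entries decrease;
\item for each $k \in [2n-1]$, the small elements of $\{1,j_1,\dots,j_k\}$ are at least as numerous as the large ones.
\end{enumerate}
Consequently, the number of unit interval positroids on $[2n]$ is $\frac{1}{n+1}\binom{2n}{n}$.
\end{maintheorem*}

Given an $n \times n$ Dyck matrix $A$, walk along its Dyck path from the lower-right corner to the upper-left corner. Label the north steps $1,2,\dots,n$ and the west steps $2n,2n-1,\dots,n+1$ as they are met. The resulting sequence of $2n$ labels is the \emph{word} $w(A)$. The Main Theorem follows quickly from the next statement, which is \cite[Theorem~5.1]{CG}.

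\begin{theorem} \label{thm:word}
The decorated permutation of the positroid of a Dyck matrix $A$ is $w(A)$, read as a cycle.
\end{theorem}

The proof in \cite{CG} first derives a five-case formula for the inverse of the decorated permutation, by studying dependencies among columns with the help of a weight map and a set of principal indices \cite[Proposition~4.3]{CG}. The cycle structure and conditions (1) and (2) are extracted from the formula \cite[Theorem~4.4]{CG}, and a further case analysis matches the formula with the path. The only other treatment we know is Gotti's extension to rational Dyck paths \cite[Section~4]{Got}, which follows the same route. Gotti also lists the Grassmann necklace, in four cases \cite[Section~3]{Got}.

We work with rows instead of columns, and none of these intermediate results is needed. The whole computation consists of adding each row of the representing matrix to the next one.

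\begin{example} \label{ex:main}
Here are the Dyck matrix $A$ of \cite[Example~1.2]{CG} and the matrix $\psi(A)$ representing its positroid:
\[
\setlength{\arraycolsep}{3.5pt}
A = \begin{pmatrix}
1&0&0&0&0\\
1&1&1&0&0\\
1&1&1&1&0\\
1&1&1&1&1\\
1&1&1&1&1
\end{pmatrix},
\qquad
\psi(A) = \left(\begin{array}{rrrrr|rrrrr}
1&0&0&0&0& 1& 1& 1& 1& 1\\
0&1&0&0&0&-1&-1&-1&-1&-1\\
0&0&1&0&0& 1& 1& 1& 1& 0\\
0&0&0&1&0&-1&-1&-1& 0& 0\\
0&0&0&0&1& 1& 0& 0& 0& 0
\end{array}\right).
\]
The four sums of consecutive rows of $\psi(A)$, followed by its last row, have supports
\[
\{1,2\}, \quad \{2,10,3\}, \quad \{3,9,4\}, \quad \{4,8,7,5\}, \quad \{5,6\}.
\]
Joined end to end, these spell $w(A) = (1,2,10,3,9,4,8,7,5,6)$.
\end{example}

Section~\ref{sec:background} fixes the conventions, which agree with those of \cite{CG}. Section~\ref{sec:dyck} gives short proofs of the classical facts relating unit interval orders to Dyck matrices, so that the argument is self-contained. Section~\ref{sec:rows} contains the new proof of Theorem~\ref{thm:word}, and Section~\ref{sec:main} deduces the Main Theorem.

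\section{Background and Notation} \label{sec:background}

We write $[n] = \{1,\dots,n\}$, where $n \ge 1$. The standard basis vectors are denoted by $e_1,e_2,\dots$, and the \emph{support} of a vector is the set of positions of its nonzero entries.

\begin{definition}
A finite poset $P$ is a \emph{unit interval order} if there are distinct real numbers $q_x$, for $x \in P$, such that $x <_P y$ exactly when $q_x + 1 < q_y$. Once $P$ is labeled by $[n]$, its \emph{antiadjacency matrix} $(a_{i,j})$ is given by $a_{i,j} = 0$ if $i <_P j$ and $a_{i,j} = 1$ otherwise.
\end{definition}

\begin{definition} \label{def:dyck}
An $n \times n$ matrix is a \emph{Dyck matrix} if its $j$-th column consists of $z_j$ zeros above $n - z_j$ ones, where $z_1 \le \dots \le z_n$ and $z_j < j$ for all $j$.
\end{definition}

The northeast border of the region of ones is then a lattice path between the lower-right and upper-left corners that stays weakly above the main diagonal. This identifies Dyck matrices with Dyck paths of length $2n$, of which there are $\frac{1}{n+1}\binom{2n}{n}$.

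The \emph{matroid} of a real $d \times N$ matrix $B$ of rank $d$ has as its bases the $d$-subsets of $[N]$ that index linearly independent columns. It is called a \emph{positroid} when $B$ can be chosen with no negative maximal minor. For an $n \times n$ matrix $A = (a_{i,j})$, let $\psi(A)$ be the $n \times 2n$ matrix of rank $n$ with rows
\begin{equation} \label{eq:psi}
b_r = e_r + (-1)^{n-r} \sum_{j=1}^n a_{n+1-r,\,j} \, e_{n+j} \qquad (1 \le r \le n).
\end{equation}

\begin{definition} \label{def:uip}
The \emph{positroid of} a Dyck matrix $A$ is the matroid of $\psi(A)$. If $A$ is the antiadjacency matrix of a labeled unit interval order $P$, this matroid is the \emph{unit interval positroid} induced by $P$.
\end{definition}

These matroids are indeed positroids. Each maximal minor of $\psi(A)$ equals a minor of $A$, the empty minor being $1$ \cite[Lemma~3.9]{Pos}. Moreover, a nonsingular square submatrix of a Dyck matrix has distinct nonzero columns, which forces it to be lower triangular with ones on the diagonal. This positivity plays no part in the proofs below.

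For $i \in [N]$, let $<_i$ be the order $i <_i i+1 <_i \dots <_i i-1$ on $[N]$, with indices taken modulo $N$.

\begin{definition} \label{def:perm}
The \emph{Grassmann necklace} of a matroid on $[N]$ is $(I_1,\dots,I_N)$, where $I_i$ is the lexicographically first basis for the order $<_i$. Its \emph{decorated permutation} $\pi$ is defined by
\[
\pi(j) = i \quad \text{if} \quad I_{i+1} = (I_i \setminus \{i\}) \cup \{j\} \neq I_i.
\]
If $I_{i+1} = I_i$, then $i$ is a fixed point of $\pi$, decorated according to whether $i \in I_i$.
\end{definition}

Fixed points will not occur in this paper.

\section{Dyck Matrices of Unit Interval Orders} \label{sec:dyck}

Both lemmas of this section are known; see \cite{WF}, \cite[Proposition~5]{SR}, and \cite[Section~3]{CG}. The first is proved by the familiar method of placing the intervals one at a time.

\begin{lemma} \label{lem:realize}
Every Dyck matrix is the antiadjacency matrix of a labeled unit interval order.
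\end{lemma}

\begin{proof}
With $z_j$ as in Definition~\ref{def:dyck}, it suffices to find $q_1 < \dots < q_n$ such that, for all $j$,
\[
q_i + 1 < q_j \ \text{ if } i \le z_j, \qquad q_i + 1 > q_j \ \text{ if } z_j < i \le j.
\]
Put $q_1 = 0$. Given $q_1,\dots,q_{j-1}$, let $L$ be the largest of $q_{j-1}$ and the numbers $q_i + 1$ with $i \le z_j$. If $z_j < i < j$, then $q_i + 1 > q_{j-1}$ because $i > z_{j-1}$, and hence $q_i + 1 > L$. So any $q_j$ slightly larger than $L$ will do.
\end{proof}

Unit interval positroids are also described in \cite{CG} through \emph{canonical} labelings. These are the labelings along which the \emph{altitude} $|\{y \mid y <_P x\}| - |\{y \mid x <_P y\}|$ of an element $x$ weakly increases. The second lemma shows that this description agrees with Definition~\ref{def:uip}, and that each unit interval order induces exactly one positroid.

\begin{lemma} \label{lem:canonical}
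A labeling of a unit interval order is canonical exactly when its antiadjacency matrix is a Dyck matrix. Such labelings exist, and all give the same matrix.
\end{lemma}

\begin{proof}
Label the elements so that $q_1 < \dots < q_n$. Then $\{i \mid q_i + 1 < q_j\}$ is an initial segment of $[j-1]$ that weakly grows with $j$, so we obtain a Dyck matrix $A$. In any labeling that gives a Dyck matrix, the set of elements strictly below $j$ weakly grows with $j$, and the set of those strictly above $j$ weakly shrinks. Thus the labeling is canonical, and elements of equal altitude share both sets. Since canonical labelings differ only by permuting elements of equal altitude, they all give the matrix $A$.
\end{proof}

\section{Reading the Decorated Permutation from the Rows} \label{sec:rows}

If $j \in S \subseteq [N]$, the \emph{cyclic predecessor} of $j$ in $S$ is the first of $j-1,j-2,\dots$ (modulo $N$) that belongs to $S$. An \emph{excedance} of a permutation $\sigma$ is an index $j$ with $j < \sigma(j)$.

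The following lemma lets us confirm a guess for a decorated permutation. The sets $E_i$ in its proof are those by which Postnikov passes from permutations to necklaces \cite[Section~16]{Pos}; see also \cite[Section~4.2]{ARW}.

\begin{lemma} \label{lem:criterion}
Let $B$ be a real $d \times N$ matrix of rank $d$, and let $\sigma$ be a permutation of $[N]$ with $d$ excedances and no fixed points. Suppose that each $j \in [N]$ lies in the support of some vector in the row space of $B$ in such a way that $\sigma(j)$ is the cyclic predecessor of $j$ in that support. Then $\sigma$ is the decorated permutation of the matroid of $B$.
\end{lemma}

\begin{proof}
Let $E_i = \{j \mid j <_i \sigma(j)\}$. Passing from $<_i$ to $<_{i+1}$ only moves $i$ from first place to last, so $i$ leaves this set and $\sigma^{-1}(i)$ enters it:
\begin{equation} \label{eq:exchange}
E_{i+1} = (E_i \setminus \{i\}) \cup \{\sigma^{-1}(i)\} \neq E_i.
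\end{equation}
In particular, $|E_i| = |E_1| = d$ for all $i$.

Take $j \in E_i$, and let $v$ be the vector provided for $j$. Since $j$ comes before its cyclic predecessor in the order $<_i$, it is the $<_i$-first element of the support of $v$. Every linear relation among the columns of $B$ also holds among the entries of $v$, so column $j$ is not in the span of the columns $k <_i j$. Hence $j \in I_i$, because the lexicographically first basis consists of the columns that are not spanned by earlier ones.

Thus $E_i \subseteq I_i$, and equality holds because both sets have size $d$. Now compare \eqref{eq:exchange} with Definition~\ref{def:perm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Let $\sigma$ be the word $w = w(A)$ read as a cycle. The word begins with $1$ and ends with $n+1$. The number of small labels preceding $n+j$ in $w$ is the height of the step labeled $n+j$, which is the number of ones in column $j$ of $A$. So $a_{n+1-r,\,j} = 1$ exactly when $r$ precedes $n+j$, and \eqref{eq:psi} becomes
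\[
b_r = e_r + (-1)^{n-r} \sum_{\substack{c \text{ large} \\ c \text{ after } r \text{ in } w}} e_c.
\]
For $r < n$, the large labels after $r+1$ cancel in $b_r + b_{r+1}$. The support of this sum is therefore the segment of $w$ from $r$ to $r+1$, inclusive. The support of $b_n$ is the segment from $n$ to the end of $w$.

Each of these $n$ segments starts with its least entry and lists the others in decreasing order. Hence every entry $j$ of a segment, other than its last, is followed by its cyclic predecessor in that segment. This supplies the vector required by Lemma~\ref{lem:criterion} for every $j \neq n+1$. For $j = n+1$ use $b_1$: in its support $\{1,n+1,\dots,2n\}$, the cyclic predecessor of $n+1$ is $1 = \sigma(n+1)$.

Finally, $\sigma$ has no fixed points, and its excedances are the first entries of the segments, namely $1,\dots,n$. Lemma~\ref{lem:criterion} applies with $B = \psi(A)$.
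\end{proof}

\begin{example}
In Example~\ref{ex:main}, the $<_8$-first elements of the five displayed supports are $1,10,9,8,5$. They all lie in $I_8$, so they form $I_8$. In the same way, $I_9 = \{1,10,9,4,5\}$. Since $4$ has replaced $8$, the decorated permutation sends $4$ to $8$, as the word predicts.
\end{example}

\begin{remark}
The proof used the Dyck condition only to know that the path starts with a north step and ends with a west step. It therefore applies to every north-west lattice path with this property across a $d \times m$ rectangle, with small labels $1,\dots,d$ and large labels $d+1,\dots,d+m$. In particular, it also proves Gotti's reading rule for rational Dyck paths \cite[Section~4]{Got}.
\end{remark}

\section{Characterization of Unit Interval Positroids} \label{sec:main}

It remains to recognize conditions (1) and (2) as a description of the words $w(A)$.

\begin{proof}[Proof of the Main Theorem]
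By Lemma~\ref{lem:realize}, the unit interval positroids on $[2n]$ are the positroids of all the $n \times n$ Dyck matrices $A$. By Theorem~\ref{thm:word}, their decorated permutations are the words $w(A)$, read as cycles.

Regard small labels as north steps and large labels as west steps. This matches the orderings of $[2n]$ whose small entries increase and whose large entries decrease with the north-west lattice paths across the $n \times n$ square. Such a path is a Dyck path exactly when no prefix of the ordering has more large entries than small ones. For the prefix of length one, this says that the ordering starts with $1$; for the longer prefixes, it is condition (2). Hence $A \mapsto w(A)$ is a bijection from the Dyck matrices to the orderings $(1,j_1,\dots,j_{2n-1})$ of $[2n]$ satisfying (1) and (2). This proves the characterization in both directions.

Distinct words starting with $1$ give distinct cycles, so distinct Dyck matrices have distinct positroids. There are therefore $\frac{1}{n+1}\binom{2n}{n}$ unit interval positroids on $[2n]$.
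\end{proof}

We also recover \cite[Theorem~5.4]{CG}.

\begin{cor}
Taking the induced positroid is a bijection from the isomorphism classes of $n$-element unit interval orders to the unit interval positroids on $[2n]$.
\end{cor}

\begin{proof}
The map is well defined by Lemma~\ref{lem:canonical} and surjective by definition. It is injective because the positroid determines the Dyck matrix, as just shown, and an antiadjacency matrix determines its poset.
\end{proof}

\end{document}
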